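\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof of simplicity]{A short proof of the simplicity of homeomorphism groups of a tilable lamination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57S05, 37C85}
\keywords{leaf preserving homeomorphisms, tilable lamination, simple group.}

\begin{abstract}
We give a short, self-contained proof of the theorem of Aliste-Prieto and Petite on the simplicity of the identity component of the group of leaf-preserving homeomorphisms of a minimal $\R^d$-tilable lamination. The proof does not use the Edwards--Kirby theorem. It shows that the whole group is simple, path connected and uniformly perfect, in every dimension. The same holds for the subgroup preserving the vertical structure.
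\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove by elementary means that the group $\Homeo_\cL(\Omega)$ of leaf-preserving homeomorphisms of a minimal tilable lamination $\Omega$ is simple. So is its subgroup $\Homeo_{vsp}(\Omega)$ of elements that preserve the vertical structure.

For manifolds, results of this kind go back to R.~Anderson \cite{An} and G.~Fisher \cite{F}. Their algebraic part was put in general form by G.~Higman \cite{Hi} and D.~Epstein \cite{E}. Their geometric part is the partition (or fragmentation) property, which in arbitrary dimension comes from the deformation theorems of A.~\v{C}ernavski\u{\i} \cite{Ce} and of R.~Edwards and R.~Kirby \cite{EK}.

Tilable laminations \cite{BBG} model spaces of aperiodic tilings and suspensions of free Cantor $\Z^d$-actions. Their homeomorphism groups were studied by J.~Aliste-Prieto and S.~Petite \cite{AP}. Write $D(\Omega)$ and $D_{vsp}(\Omega)$ for the path components of the identity in $\Homeo(\Omega)$ and $\Homeo_{vsp}(\Omega)$, and $G^0$ for the identity component of a group $G$, all in the $C^0$-topology. The main result of \cite{AP} reads as follows.

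\begin{teo}\label{teo:AP}
Suppose that the tilable lamination $\Omega$ is minimal and that $G$ is one of the groups $\Homeo_\cL(\Omega)$, $\Homeo_{vsp}(\Omega)$. Then:
\begin{enumerate}
\item $G^0$ equals $D(\Omega)$ in the first case and $D_{vsp}(\Omega)$ in the second;
\item $G^0$ is an open subgroup of $G$;
\item $G^0$ is a simple group.
\end{enumerate}
\end{teo}

We deduce it from a stronger statement, which turns out to be easier to prove.

\begin{teo}\label{teo:main}
Under the same hypotheses, $G$ itself is simple and path connected. Every element of $G$ is a product of $24^d$ commutators, where $d$ is the dimension of the leaves.
\end{teo}

For $d=1$ the connectedness is known, two commutators suffice \cite{AP}, and N.~Matte Bon and M.~Triestino \cite{MT} gave a short proof of simplicity for a piecewise linear analogue of $G$. For $d\ge2$ we have not found the connectedness or the uniform perfectness of $G$ in the literature.

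The proof in \cite{AP} applies the Edwards--Kirby theorem along a box decomposition of $\Omega$, obtains (1) and (2) from the Alexander trick, and then proves a simplicity criterion and a perfectness theorem. Two observations shorten this route.

First, on each leaf an element of $G$ is a homeomorphism of \emph{all} of $\R^d$, at bounded distance from the identity. Such a map can be cut off by two explicit formulas. No deformation theorem, immersed torus or Schoenflies theorem is needed. One of the two formulas also gives perfectness.

Second, $\Omega$ is covered by a fixed number of translates of one box, and this box can be arbitrarily large. At that scale every element of $G$ is close to the identity. We can therefore prove directly that $G$ is simple. Items (1) and (2) then need no separate argument, since the path component of the identity is a non-trivial normal subgroup.

The individual devices are classical. The first formula is E.~Connell's radial compression \cite{Co}, as used by Kirby \cite{Ki}. The second is a version of Edwards' wrapping trick (see \cite{EK,S}). They are combined by an induction on handles as in \cite{EK}, and the induction over skeleta also appears in \cite{AP}. The change of scale is analogous to the passage to large covers of a torus in the work of Kirby and Siebenmann. The commutator identities come from \cite{Hi,E} and \cite{An,Ma}, and we use the first as in \cite{MT}. All of these are proved below in the form we need.

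Section~\ref{sec:prelim} fixes notation and contains two lemmas on laminations. The partition property is proved in Section~\ref{sec:partition}. Section~\ref{sec:normal} shows that a non-trivial normal subgroup contains the commutators formed inside a box. In Section~\ref{sec:perfect} we write each factor of the partition as such a commutator and conclude.

\section{Preliminaries}\label{sec:prelim}

We use the sup norm $|\cdot|$ on $\R^d$ and put $Q_r=[-r,r]^d$. The support of a bijection $f$ is $\supp f=\{x: f(x)\ne x\}$, \emph{without} taking the closure. To \emph{fix} a set means to fix each of its points. We write $[a,b]=aba^{-1}b^{-1}$.

\subsection{Background on tilable laminations}

A tilable lamination is a compact metric space $\Omega$ with charts onto products of an open subset of $\R^d$ and a Cantor set. The changes of charts have the form $(t,c)\mapsto(t+a,\gamma(c))$, and all leaves are isometric to $\R^d$; see \cite{BBG,AP}. The translations in the charts define a free continuous action $(x,t)\mapsto x+t$ of $\R^d$. Its orbits are the leaves, and these are the path components of $\Omega$. We assume throughout that $\Omega$ is \emph{minimal}, that is, all orbits are dense. By compactness, every non-empty open set $U$ then satisfies $U+Q_R=\Omega$ for large $R$.

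By a \emph{vertical} we mean a non-empty clopen subset of the Cantor set $\{t=\mathrm{const}\}$ of a chart, or a translate of such a subset. The form of the charts gives two properties.
\begin{itemize}
\item[(V1)] For a vertical $C$, the map $\pi_C\colon C\times\R^d\to\Omega$, $(c,t)\mapsto c+t$, is a local homeomorphism. It is injective on $C\times Q_\eta$ for some $\eta>0$.
\item[(V2)] If $C,C'$ are verticals, $x\in C$ and $x+t\in C'$, then $y+t\in C'$ for all $y\in C$ near $x$.
\end{itemize}
We call $C+Q_r$ a \emph{box} if $\pi_C$ is injective on $C\times Q_{r'}$ for some $r'>r$. A set $C$ is \emph{$R$-separated} if $c\in C$, $c+t\in C$ and $|t|\le R$ imply $t=0$. If $C$ is an $R$-separated vertical, then $C+Q_r$ is a box for every $r<R/2$.

Large boxes are provided by the usual marker construction (compare \cite{Kr}).

\begin{lemma}\label{lem:marker}
For every large enough $R$ there is an $R$-separated vertical $C$ with $C+Q_{2R}=\Omega$.
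\end{lemma}

\begin{proof}
Fix a vertical $\Xi$ and take $R$ so large that $\Xi+Q_R=\Omega$. Each $c\in\Xi$ has an $R$-separated clopen neighborhood in $\Xi$. Otherwise there would be points $c_n$ and $c_n+t_n$ of $\Xi$, both tending to $c$, with $\eta\le|t_n|\le R$ by (V1). A limit of the $t_n$ would contradict freeness.

Cover $\Xi$ by $R$-separated clopen sets $Y_1,\dots,Y_\ell$, and put
\[
C_0=\emptyset,\qquad C_j=C_{j-1}\cup\bigl(Y_j\setminus(C_{j-1}+Q_R)\bigr).
\]
If $C_{j-1}$ is clopen in $\Xi$, then $\Xi\cap(C_{j-1}+Q_R)$ is compact, and it is open in $\Xi$ by (V2). So every $C_j$ is clopen. By construction $C=C_\ell$ is $R$-separated and $\Xi\subset C+Q_R$.
\end{proof}

\subsection{Homeomorphisms of tilable laminations}

Each $f\in\Homeo_\cL(\Omega)$ has a unique \emph{displacement} $\Phi_f\colon\Omega\to\R^d$, given by $f(x)=x+\Phi_f(x)$. We put $\|f\|=\sup|\Phi_f|$. The next lemma is known \cite{A,Kw}; for laminations it has a short proof.

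\begin{lemma}\label{lem:disp}
The displacement $\Phi=\Phi_f$ is bounded and continuous.
\end{lemma}

\begin{proof}
Cover $\Omega$ by the interiors of finitely many boxes $C+Q_r$ with $r\le1/2$. By uniform continuity there is $\delta\in(0,1]$ such that each set $f(x+Q_\delta)$ lies in one of these boxes. Being connected, it lies in a single slice $c+Q_r$. Thus $|\Phi(x+t)-\Phi(x)|\le2$ for $|t|\le\delta$. It follows that $|\Phi(x+t)|\le|\Phi(x)|+2(1+|t|/\delta)$ for all $x$ and $t$.

The graph of $\Phi$ is closed, so the sets $\{|\Phi|\le n\}$ are closed. By Baire's theorem one of them contains a non-empty open set $U$. Since $\Omega=U+Q_R$ for some $R$, the map $\Phi$ is bounded. A bounded map to $\R^d$ with closed graph is continuous.
\end{proof}

A homeomorphism $f$ \emph{preserves the vertical structure} if, for all verticals $C\ni x$ and $C'\ni f(x)$, it maps a neighborhood of $x$ in $C$ into $C'$. As in the introduction of \cite{AP}, $\Homeo_{vsp}(\Omega)$ is the group of leaf-preserving homeomorphisms with this property. By (V2) it suffices to test $C'=C+\Phi_f(x)$. So by (V1) and Lemma~\ref{lem:disp}, the property says that $\Phi_f$ is locally constant on every vertical.

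From now on $G$ is either $\Homeo_\cL(\Omega)$ or $\Homeo_{vsp}(\Omega)$. Both contain the translations $x\mapsto x+t$. Let $\cH$ be the group of homeomorphisms $f$ of $\R^d$ with $\|f\|:=\sup_t|f(t)-t|<\infty$. In both $G$ and $\cH$ we have $\|fg\|\le\|f\|+\|g\|$ and $\|f^{-1}\|=\|f\|$.

\begin{definition}\label{def:adm}
Let $C$ be a vertical. A family $(f_c)_{c\in C}$ in $\cH$ is \emph{admissible} if the norms $\|f_c\|$ are bounded and $(c,t)\mapsto f_c(t)$ is continuous. When $G=\Homeo_{vsp}(\Omega)$ we also require that $c\mapsto f_c(t)$ be locally constant for each $t$.
\end{definition}

Admissible families form a group under termwise composition. For inverses, note that $(c,t)\mapsto(c,f_c(t))$ is a proper continuous bijection, and that $f_c(t)=s$ is equivalent to $f_c^{-1}(s)=t$.

Every $f\in G$ defines an admissible family by $f(c+t)=c+f_c(t)$. Conversely, let $C+Q_r$ be a box and let $(g_c)$ be an admissible family supported in $Q_r$. Then the map
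\[
c+t\longmapsto c+g_c(t)\qquad(c\in C,\ t\in Q_r),
\]
extended by the identity, belongs to $G$. The elements obtained in this way form a subgroup $G(C,r)$.

We call a construction in $\cH$ \emph{canonical} if, applied termwise, it turns admissible families into admissible families. Products, inverses and conjugation by a fixed Lipschitz homeomorphism are canonical. So is patching along a fixed locally finite closed cover of $\R^d$, provided the resulting maps are homeomorphisms with bounded norms. We use only these operations and the map $\Theta$ of Lemma~\ref{lem:compress}.

\section{Partition property}\label{sec:partition}

In this section we prove the following form of the partition property.

\begin{prop}\label{prop:partition}
Let $m=24^d$. Every $f\in G$ is a product $g_1\cdots g_m$ with $g_j\in G(C_j,r)$, for some $r>0$ and some verticals $C_j$ such that each $C_j+Q_{2r}$ is a box.
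\end{prop}

The four lemmas leading to it take place in $\R^d$. The first compresses $\R^d$ into a cube. Put
\[
\lambda(x)=\max\Bigl(1,\frac{1+|x|}{2}\Bigr),\qquad \theta(x)=\frac{x}{\lambda(x)}.
\]
Then $\theta$ is a homeomorphism of $\R^d$ onto the interior of $Q_2$, and it fixes $Q_1$. For $h\in\cH$, let $\Theta h$ be $\theta h\theta^{-1}$ on the interior of $Q_2$ and the identity elsewhere.

\begin{lemma}\label{lem:compress}
The map $\Theta\colon\cH\to\cH$ is a canonical homomorphism. It satisfies $\|\Theta h\|\le2\|h\|$ and $\supp\Theta h=\theta(\supp h)$. Moreover $\Theta h(x)=h(x)$ whenever $x$ and $h(x)$ lie in $Q_1$.
\end{lemma}

\begin{proof}
From the identity
\[
\lambda(x)\bigl(\theta(y)-\theta(x)\bigr)=y-x+\bigl(\lambda(x)-\lambda(y)\bigr)\theta(y)
\]
we get $|\theta(y)-\theta(x)|\le2|y-x|/\lambda(x)$. For $z=\theta(x)$ we have $1/\lambda(x)=\min(1,2-|z|)$. Taking $y=h(x)$ gives
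\[
|\Theta h(z)-z|\le2\|h\|\min(1,2-|z|)\qquad(|z|<2).
\]
This proves the norm bound. It also proves continuity along $\partial Q_2$, uniformly over an admissible family. The other assertions are immediate.
\end{proof}

The second lemma makes a homeomorphism periodic in one direction without changing it on a slab.

\begin{lemma}\label{lem:wrap}
Let $1\le i\le d$. From $f\in\cH$ with $\|f\|\le1/3$ one canonically obtains $w\in\cH$, commuting with the translation $T$ by $8e_i$, such that:
\begin{enumerate}
\item $\|w\|\le3\|f\|$, and $w=f$ on $\{|x_i|\le1\}$;
\item if $\ell$ is a line parallel to $e_i$ and $f$ fixes $\ell\cap\{|x_i|\le8\}$, then $w$ fixes $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the homeomorphism that changes only the coordinate $x_i$, is the identity for $x_i\le-6$, equals $T^{-1}$ for $x_i\ge6$, and is affine in between. Put
\[
f'=T^{-1}fT,\qquad a=\sigma f\sigma^{-1},\qquad b=f'a^{-1}f .
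\]
As $\sigma$ is $1$-Lipschitz, $\|a\|\le\|f\|$ and $\|b\|\le3\|f\|\le1$. We have $a=f$ on $\{x_i\le-7\}$ and $a=f'$ on $\{x_i\ge-5/3\}$. Since $\|a^{-1}f\|\le2/3$, it follows that
\[
b=f'\ \text{ on }\{x_i\le-7\},\qquad b=f\ \text{ on }\{x_i\ge-1\}.
\]
Hence $bT^{-1}=T^{-1}b$ on $\{|x_i|\le1\}$. So the restriction of $b$ to the slab $\Sigma=\{-9\le x_i\le1\}$ extends to a continuous map $w$ commuting with $T$, and (1) holds.

If $-8\le y_i\le0$, all preimages of $y$ under $w$ or $b$ lie in $\Sigma$, where $w=b$. So $y$ has exactly one preimage under $w$. By periodicity $w$ is bijective, and being proper it is a homeomorphism.

For (2), take $x\in\ell$ with $-8\le x_i\le0$. The points $x$, $Tx$ and $\sigma^{-1}x$ lie in $\ell\cap\{|x_i|\le8\}$. So $f$, $f'$ and $a$ fix $x$, and hence so do $b$ and $w$. Periodicity gives the rest of $\ell$.
\end{proof}

Together, these two lemmas cut off a homeomorphism around a $k$-dimensional cube. For $0\le k\le d$ write $P_s=[-1,1]^k\times[-s,s]^{d-k}$.

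\begin{lemma}\label{lem:handle}
Let $f\in\cH$ satisfy $\|f\|\le3^{-d-1}$ and fix $\partial([-1,1]^k)\times[-8,8]^{d-k}$. Then one canonically obtains $g\in\cH$ with
\[
g=f\text{ on }P_{1/2},\qquad \supp g\subset P_2,\qquad \|g\|\le2\cdot3^d\|f\|.
\]
If $f$ fixes $P_8$, then $g$ is the identity.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:wrap} successively for $i=k+1,\dots,d$. The result $h$ equals $f$ on $P_1$, and $\|h\|\le3^d\|f\|\le1/3$. Whenever $f$ fixes $\{u\}\times[-8,8]^{d-k}$, the map $h$ fixes $\{u\}\times\R^{d-k}$. In particular $h$ fixes the boundary of $S=[-1,1]^k\times\R^{d-k}$. The interior of $S$ is a component of $\R^d\setminus\partial S$ and contains $0$ and $h(0)$, so $h(S)=S$.

Let $h_S$ be $h$ on $S$ and the identity elsewhere, and put $g=\Theta h_S$. Then $\supp g\subset\theta(S)\subset P_2$. Since $h(P_{1/2})\subset P_1=Q_1$, we have $g=h=f$ on $P_{1/2}$. The norm bound comes from Lemma~\ref{lem:compress}. If $f$ fixes $P_8$, then $h_S$ is the identity.
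\end{proof}

Applying this to the faces of a grid, we cut off on a cube of any size while barely enlarging the support.

\begin{lemma}\label{lem:cutoff}
There are $\varepsilon,K>0$, depending only on $d$, with the following property. Given an integer $n\ge1$ and $f\in\cH$ with $\|f\|\le\varepsilon$, one canonically obtains $g\in\cH$ with
\[
g=f\text{ on }Q_n,\qquad \supp g\subset Q_{n+1}\cap(\supp f+Q_{d+1}),\qquad \|g\|\le K\|f\|.
\]
\end{lemma}

\begin{proof}
Divide $Q_n$ into unit cubes. Let $X_k$ be the $k$-skeleton, with $X_{-1}=\emptyset$, and put $\rho_k=16^{-k}/4$. Starting from $u_0=f$, we define $g_k$ and $u_{k+1}=g_k^{-1}u_k$ for $k=0,\dots,d$, in such a way that $u_k$ fixes $X_{k-1}+Q_{\rho_k}$.

Suppose $u_k$ is given, and write $\rho=\rho_k$ and $J=[\rho,1-\rho]$. Let $F$ be a $k$-face. After an integer translation and a permutation of the coordinates, $F=[0,1]^k\times\{0\}$. Rescale the coordinates affinely so that $P_s$ becomes $J^k\times[-s\rho/8,s\rho/8]^{d-k}$. The map $u_k$ fixes $\partial(J^k)\times[-\rho,\rho]^{d-k}$. So, if $\|u_k\|$ is small, Lemma~\ref{lem:handle} gives a map $g_F$ such that:
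\begin{itemize}
\item $g_F$ is supported in $H_F=J^k\times[-\rho/4,\rho/4]^{d-k}$;
\item $g_F=u_k$ on $J^k\times[-\rho/16,\rho/16]^{d-k}$;
\item $g_F$ is the identity unless $\supp u_k$ meets $J^k\times[-\rho,\rho]^{d-k}$, a set of diameter at most $1$ containing $H_F$.
\end{itemize}
A point of $H_F$ has exactly $d-k$ coordinates at distance less than $\rho$ from $\Z$, and rounding them gives an interior point of $F$. Hence the sets $H_F$ are pairwise disjoint. Let $g_k$ be the product of the $g_F$ over all $k$-faces. Its support lies in $Q_{n+1}\cap(\supp u_k+Q_1)$.

We claim that $g_k=u_k$ at every point $x\in F+Q_{\rho/16}$. This is clear if the first $k$ coordinates of $x$ lie in $J$. Otherwise $x\in X_{k-1}+Q_\rho$, so $u_k$ fixes $x$. In that case $x$ also has more than $d-k$ coordinates at distance less than $\rho$ from $\Z$. So it lies in none of the sets $H_{F'}$, and $g_k$ fixes it too. This proves the claim, and $u_{k+1}$ fixes $X_k+Q_{\rho_{k+1}}$.

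The rescalings depend only on $d$ and $k$, and the $g_F$ have disjoint supports. So $\|g_k\|\le K_0\|u_k\|$ and $\|u_{k+1}\|\le(K_0+1)\|u_k\|$, where $K_0$ depends only on $d$. All $d+1$ steps can therefore be made once $\varepsilon$ is small enough in terms of $d$.

Put $g=g_0\cdots g_d$. Then $f=g\,u_{d+1}$, and $u_{d+1}$ fixes $X_d=Q_n$. The bounds on the norm and the support of $g$ follow from those on the $g_k$.
\end{proof}

We can now return to the lamination.

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Replacing the action by $(x,t)\mapsto x+st$ divides all displacements by $s$, and changes neither $G$ nor the assertion to be proved. As $\|f\|$ is finite by Lemma~\ref{lem:disp}, we may assume $\|f\|\le\varepsilon(K+1)^{-m}$, with $\varepsilon$ and $K$ as in Lemma~\ref{lem:cutoff}.

Take a large integer $n\ge m(d+1)$. By Lemma~\ref{lem:marker} there is a $12n$-separated vertical $C$ with $C+Q_{24n}=\Omega$. The cube $Q_{24n}$ is the union of $m$ translates of $Q_n$. So there are translates $C_1,\dots,C_m$ of $C$ with
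\[
\Omega=\bigcup_{j=1}^m(C_j+Q_n).
\]
Put $r=2n+1$. Since $2r<6n$, each $C_j+Q_{2r}$ is a box.

Let $u_0=f$. Given $u_{j-1}\in G$, apply Lemma~\ref{lem:cutoff}, with $2n$ in place of $n$, to the admissible family that $u_{j-1}$ defines over $C_j$. This yields $g_j\in G(C_j,r)$, and we put $u_j=g_j^{-1}u_{j-1}$. We have $\|u_j\|\le(K+1)^j\|f\|\le\varepsilon$, so the process continues up to $j=m$. Moreover,
\[
u_j\text{ fixes }C_j+Q_{2n},\qquad \supp u_j\subset\supp u_{j-1}+Q_{d+1}.
\]
Suppose that $u_m$ moves a point $x$, and choose $j$ with $x\in C_j+Q_n$. Then $x\in\supp u_j+Q_{m(d+1)}$, so $\supp u_j$ meets $C_j+Q_{2n}$, which is impossible. Hence $u_m$ is the identity and $f=g_1\cdots g_m$.
\end{proof}

\section{Commutators in normal subgroups}\label{sec:normal}

Since $G$ contains the translations, minimality provides all the transitivity that the double commutator argument requires.

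\begin{prop}\label{prop:normal}
Let $N$ be a non-trivial normal subgroup of $G$ and let $C+Q_r$ be a box. Then $[a,b]\in N$ for all $a,b\in G(C,r)$.
\end{prop}

\begin{proof}
Choose $\nu\in N$ and a non-empty open set $U$ with $\nu(U)\cap U=\emptyset$. If $a,b\in G$ are supported in $U$, then $\nu a^{-1}\nu^{-1}$ commutes with both, so
\[
[a,b]=[[a,\nu],b]\in N.
\]
By conjugation, the same holds for pairs supported in a translate of $U$.

These translates cover $\Omega$. By compactness there are a clopen partition $C=C_1\sqcup\dots\sqcup C_\ell$ and $s\in(0,r)$ such that each $C_i+Q_s$ lies in a translate of $U$. Choose $r'>r$ such that $C+Q_{r'}$ is a box. Take a homeomorphism of $\R^d$, supported in $Q_{r'}$, that maps $Q_r$ onto $Q_s$. As a constant family it defines an element of $G(C,r')$ that conjugates $G(C,r)$ onto $G(C,s)$. We may thus assume $a,b\in G(C,s)$.

This group is the direct product of the groups $G(C_i,s)$. So $[a,b]=\prod_i[a_i,b_i]$ with $a_i,b_i\in G(C_i,s)$, and every factor lies in $N$.
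\end{proof}

\section{Perfectness and simplicity}\label{sec:perfect}

It remains to write the factors in Proposition~\ref{prop:partition} as commutators. Here the compression $\Theta$ serves a second time.

\begin{lemma}\label{lem:commutator}
If $C+Q_{2r}$ is a box, every $g\in G(C,r)$ is a commutator of two elements of $G(C,2r)$.
\end{lemma}

\begin{proof}
After rescaling, $r=1$. Let $(g_c)$ be the family, supported in $Q_1$, that defines $g$, and let $T$ be the translation by $3e_1$. The maps $T^jg_cT^{-j}$ are supported in the disjoint cubes $T^j(Q_1)$, so
\[
p_c=\prod_{j\ge0}T^jg_cT^{-j}
\]
defines an admissible family. From $p_c=g_c\,Tp_cT^{-1}$ we get $g_c=[p_c,T]$. By Lemma~\ref{lem:compress},
\[
g_c=\Theta g_c=[\Theta p_c,\Theta T],
\]
and both entries are admissible families supported in $Q_2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{teo:main} and \ref{teo:AP}]
By Proposition~\ref{prop:partition} and Lemma~\ref{lem:commutator}, every element of $G$ is a product of $24^d$ commutators, each formed inside a group $G(C_j,2r)$. By Proposition~\ref{prop:normal}, every non-trivial normal subgroup contains these commutators. Hence $G$ is simple.

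The path component of the identity in the topological group $G$ is a normal subgroup. It contains the translations, so it is all of $G$. This proves Theorem~\ref{teo:main}.

In particular $G^0=G$, which gives items (2) and (3) of Theorem~\ref{teo:AP}, and $D_{vsp}(\Omega)=\Homeo_{vsp}(\Omega)$. Finally, $D(\Omega)\subset\Homeo_\cL(\Omega)$ because the leaves are the path components of $\Omega$. The reverse inclusion holds because $\Homeo_\cL(\Omega)$ is path connected. This gives item (1).
\end{proof}

\begin{remark}
Preservation of the vertical structure is sometimes understood in a locally uniform sense, corresponding to strong pattern equivariance: every point is interior to a box on which $\Phi_f(c+t)$ does not depend on $c$. Both theorems hold for the resulting group as well.

To see this, require in Definition~\ref{def:adm} that $c\mapsto f_c|_{Q_s}$ be locally constant for every $s$. Products, inverses, conjugation and patching respect this condition, so only $\Theta$ needs a comment. We applied $\Theta$ to the maps $h_S$ of Lemma~\ref{lem:handle} and to the maps $p_c$ and $T$ of Lemma~\ref{lem:commutator}. The map $h_S$ is supported in $S$ and has period $8$ in each of the last $d-k$ coordinates, because the construction of Lemma~\ref{lem:wrap} preserves periodicity in the other directions. Thus $h_S$, like $p_c$, is determined by its restriction to a fixed cube. These families are therefore locally constant in $c$, and so are their images under $\Theta$.
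\end{remark}

\end{document}
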